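\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Con}{\mathrm{Con}}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\eop}{\ \ \ $\Box$\medskip}

\title{On the Monodromy of Tangency Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the Galois group of the following problem: in an irreducible
$N$-dimensional family of subvarieties of complex projective space, find the
members tangent to $N$ general hypersurfaces.

\medskip\noindent
When the hypersurfaces have degree at least two, the answer is {\em always the
full symmetric group}. The proof reduces to families with one parameter, and
then rests on a bound for the pairs of contact elements which impose dependent
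conditions on quadrics.

\medskip\noindent
For conics in the plane, this is a theorem of Harris. The general result covers
Schubert's problems in three-space: the $4407296$ conics, $666841088$ quadrics
and $5819539783680$ twisted cubics tangent to general quadric surfaces.
\end{abstract}

\section*{Introduction}

Tangency to a hypersurface is one condition on a projective variety. A family of
dimension $N$ therefore has finitely many members tangent to $N$ general
hypersurfaces. Five conics in the plane have $3264$ tangent conics, and nine
quadric surfaces have $666841088$ tangent quadrics.

\medskip\noindent
When the given hypersurfaces travel along a loop, the solutions are permuted.
These permutations form the {\em monodromy group} of the problem, which is also
the Galois group of its equations \cite{Har}. Any structure on the set of
solutions shows up as a restriction on this group. The eight circles tangent to
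three circles, for instance, come in four pairs, and no loop separates a pair.

\medskip\noindent
{\em We show that there is no such structure when the given hypersurfaces are
general and non-linear, whatever the family may be.}

\medskip\noindent
We work over $\mathbb C$. Let $P_n=P(V)$, and let $S_d$ be the space of forms of
degree $d$ on $V$. For a smooth point $z$ of a $k$-dimensional variety
$X\subset P_n$, let $T_zX\subset V$ be the tangent space to the cone over $X$. It
has dimension $k+1$ and contains $z$.

\medskip\noindent
{\bf Definition:}\ A form $F$ is {\bf tangent} to $X$ when $dF(z)$ vanishes on
$T_zX$, for some smooth point $z$ of $X$. By Euler's identity, this includes
$F(z)=0$.

\medskip\noindent
{\bf Convention:}\ {\em A {\bf family} is a closed subset of $B\times P_n$, with
$B$ irreducible and quasi-projective, whose fibers $X_b$ are irreducible,
pairwise distinct, and of the same dimension $k<n$. Its dimension is that of $B$.}

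\begin{theorem}\label{main}
Consider a family of dimension $N\geq 1$, and degrees $d_1,\dots,d_N\geq 2$. The
number $m$ of members tangent to general forms $F_i\in S_{d_i}$, $i=1,\dots,N$,
is finite and positive. Their monodromy group is the full symmetric group on $m$
letters.
\end{theorem}

\noindent
The members may be singular, of any codimension, and in any special position with
respect to one another. Along the way we obtain a Bertini theorem for tangency:

\begin{theorem}\label{bertini}
In a family of dimension $N\geq 2$, the members tangent to a general form of
degree $d\geq 2$ make up an irreducible locus of dimension $N-1$.
\end{theorem}

\noindent
With the known values of $m$, Theorem \ref{main} gives:

\begin{cor}\label{table}
Each of the following sets has full symmetric Galois group:
\begin{center}
\begin{tabular}{rll}
$32$ & lines tangent to four quadric surfaces & \cite{ST}\\
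$184$ & circles tangent to three conics & \cite{BLOS}\\
$4407296$ & conics tangent to eight quadric surfaces & \cite{Sch}, \cite{DL}\\
$666841088$ & quadrics tangent to nine quadric surfaces & \cite{Sch}, \cite{DL}\\
$5819539783680$ & twisted cubics tangent to twelve quadric surfaces &
\cite{Sch}, \cite{KSX}
\end{tabular}
\end{center}
\end{cor}

\noindent
Harris \cite{Har} proved Theorem \ref{main} for the $3264$ conics, and Hefez and
Sacchiero \cite{HS} extended this to plane curves of arbitrary degree. For $k=0$,
the statement amounts to the uniform position theorem \cite{ACGH}. We know of no
earlier result for arbitrary families, or for the last three problems in the
table, which are too large for numerical methods such as those of \cite{HRS}. A
survey of the subject is given in \cite{SY}.

\medskip\noindent
The plan of proving double transitivity and then producing a transposition is
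Harris's. The description of contacts through conormal varieties is that of
\cite{FKM}. The difficulty lies with quadrics: two contact elements need not
impose independent conditions on them, and their second order terms at two points
are never independent. Proposition \ref{conj} and Lemma \ref{distinct} deal with
these two facts.

\medskip\noindent
There are seven sections:

\medskip
1.\ Families with one parameter

2.\ Conjugate flags

3.\ Double transitivity

4.\ A transposition

5.\ Points and linear spaces

6.\ Several conditions

7.\ Consequences and limits

\section{Families with one parameter}

In this section we replace a one-parameter family by a variety of flags, and
describe the ramification of the tangency problem.

\medskip\noindent
A {\em flag} is a pair $y=(z,\xi)\in P(V)\times P(V^*)$ with $\xi(z)=0$. The same
letters will denote representatives in $V$ and $V^*$. The flags make up a manifold
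$\Phi$ of dimension $2n-1$, with contact form $\theta=\xi(dz)$, defined up to a
factor. A subvariety of $\Phi$ is {\em isotropic} when $\theta$ vanishes on its
smooth part. It then has dimension at most $n-1$, and all its subvarieties are
isotropic.

\medskip\noindent
The {\em conormal variety} $\Con(X)$ is the closure of the set of flags with $z$
smooth on $X$ and $\xi|_{T_zX}=0$. It is irreducible and isotropic, of dimension
$n-1$. Its two projections are $X$ and the dual variety $X^\vee$. By the biduality
theorem \cite{GKZ}, $X^\vee$ determines $X$.

\medskip\noindent
For a fixed $X$, the tangent forms lie in a union of linear spaces of codimension
$k+1$, indexed by the smooth points of $X$. This union has positive codimension.
Hence:

\medskip\noindent
$(*)$\ \ {\em a family of dimension less than $r$ has no member tangent to $r$
general forms, and a family of dimension $r$ has finitely many.}

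\medskip\noindent
In particular, we may always replace $B$ by a dense open subset.

\medskip\noindent
Now let $B=C$ be a smooth curve, with completion $\bar C$, and let $X_t$ be the
members. Denote by ${\cal Y}\subset\bar C\times\Phi$ the closure of the union of
the sets $\{t\}\times\Con(X_t)$. It is irreducible of dimension $n$. Its fibers
over $\bar C$ have pure dimension $n-1$, and all but finitely many are equal to
$\Con(X_t)$. Let $Y$ be the image of $\cal Y$ in $\Phi$.

\begin{lemma}\label{leaves}
The map ${\cal Y}\to Y$ is birational. There is a smooth dense open set
$Y^\circ\subset Y$ over which it is an isomorphism, on which $z$ is a smooth point
of $X_t$, and on which $\theta$ is a nowhere vanishing multiple of $dt$.
\end{lemma}

\pf The varieties $\Con(X_t)$ are distinct, so $\dim Y=n$. Thus $Y$ is not
isotropic. Over a dense open set, $\theta|_Y$ has no zero and ${\cal Y}\to Y$ is an
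unramified covering of smooth varieties, with $dt\neq0$. On each local sheet,
$\theta$ vanishes along the level sets of $t$. These are therefore the leaves of
the hyperplane field $\ker\theta$. The leaf through $y$ determines $\Con(X_t)$,
hence $t$, and the covering has degree one. \eop

\noindent
For $y\in Y^\circ$, put $T_y=T_zX_t$. The {\em second fundamental form} $A_y$ is
the quadratic form on $T_y$ given by
$$A_y(v)=\xi(z''(0)),$$
where $z(s)$ is any arc in the cone over $X_t$ with $z(0)=z$ and $z'(0)=v$. Its
kernel contains $z$, and it vanishes for all $y$ only when the members are linear.
After shrinking $C$ and $Y^\circ$, either all members are linear, or none is and
$A_y\neq0$ on $Y^\circ$.

\medskip\noindent
{\bf Convention:}\ {\em Up to the end of section 4, we assume $k\geq1$ and
$d\geq2$. If $d=2$, we also assume that the members are not linear.}

\medskip\noindent
For any flag $y$, consider the linear space
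$$P_y=\{F\in S_d\ :\ dF(z)=\lambda\xi\ \mbox{ for some }\lambda\},\qquad
p=\dim P_y=\dim S_d-n.$$
Let $U\subset S_d$ be the set of smooth forms, for which $\lambda\neq0$. Let
$\tilde Y\supset Y^\circ$ be the normalization of $Y$, and put
$$I=\{(y,F)\in\tilde Y\times U\ :\ F\in P_y\},\qquad \pi:I\to U.$$
The map $\pi$ is proper. Since $I$ is open in a vector bundle over $\tilde Y$, it
is irreducible, of the same dimension as $U$. A general fiber of $\pi$ lies over
$Y^\circ$, and consists of the flags at which $F$ touches the members.

\medskip\noindent
For $y\in Y^\circ$ and $F\in P_y$, the Hessian of $F|_{X_t}$ at $z$ is the
quadratic form
$$q_y(F)=d^2F(z)|_{T_y}+\lambda A_y\qquad\mbox{on}\ \ T_y/z.$$
The linear map $F\mapsto(\lambda,q_y(F))$ is surjective. Hence
$$R_y=\{F\in P_y\ :\ \det q_y(F)=0\}$$
is an irreducible hypersurface in $P_y$.

\medskip\noindent
{\bf Definition:}\ A form $F\in R_y$ is {\bf cuspidal} at $y$ when it is smooth,
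the kernel of $q_y(F)$ is spanned by one vector $v$, the cubic term of $F|_{X_t}$
is non-zero on $v$, and $A_y(v)\neq0$ if the members are not linear.

\begin{lemma}\label{cusp}
A general form in $R_y$ is cuspidal at $y$.
\end{lemma}

\pf The conditions are open and $R_y$ is irreducible, so we may treat them one at
a time. Since $q_y$ is surjective, the kernel is spanned by a general vector $v$.
In particular, $A_y(v)\neq0$ in the non-linear case.

\medskip\noindent
Take linear forms $x_0$ and $L$ with $x_0(z)=1$, $L(z)=0$ and $L(v)\neq0$. In the
non-linear case, adding a multiple of $x_0^{d-2}\xi L$ to $F$ preserves $dF(z)$
and $q_y(F)$, and changes the cubic term on $v$ by a multiple of $A_y(v)L(v)\neq0$.
In the linear case $d\geq3$, and we use $x_0^{d-3}L^3$.

\medskip\noindent
For smoothness, start with $F\in R_y$ having $\lambda\neq0$. If $d\geq3$, add a
general form vanishing to order three at $z$, and apply Bertini's theorem. If
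$d=2$, then $F$ is smooth exactly when $S=d^2F$ is non-degenerate on
$(\ker\xi)/z$, and this restriction may be chosen freely. The requirement
$S(v,\cdot)=-\lambda A_y(v,\cdot)$ on $T_y$ gives $S(v,v)\neq0$, so a
non-degenerate choice exists. \eop

\begin{lemma}\label{local}
Let $y\in Y^\circ$, and let $F\in P_y$ be smooth. Then $\pi$ is \'etale at $(y,F)$
if and only if $F\notin R_y$. If $F$ is cuspidal at $y$, then $y$ is an isolated
point of multiplicity two in the fiber.
\end{lemma}

\pf Parametrize the members locally by $z(t,u)$, with $u\in\mathbb C^k$ and with
$(t,u)=(0,0)$ at $y$. Put $f(t,u)=F(z(t,u))$. Since $\xi$ is determined by
$dF(z)$, the fiber is locally the scheme
$$f=\partial_{u_1}f=\dots=\partial_{u_k}f=0.$$
By Lemma \ref{leaves}, $\partial_tf=\lambda\xi(\partial_tz)\neq0$ at the origin.
The Jacobian of the system is $\partial_tf\cdot\det q_y(F)$, which gives the first
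claim.

\medskip\noindent
In the cuspidal case, we may arrange that $f(0,u)=u_1^3+u_2^2+\dots+u_k^2$. The
equations other than $\partial_{u_1}f=0$ then give $t,u_2,\dots,u_k=O(u_1^3)$. The
remaining equation becomes $3u_1^2+O(u_1^3)=0$. \eop

\section{Conjugate flags}

In this section we bound the pairs of flags which impose dependent conditions on
quadrics.

\medskip\noindent
{\bf Definition:}\ Two flags $y=(z,\xi)$ and $y'=(z',\xi')$ form a {\bf free} pair
when $\xi(z')\neq0$ and $\xi'(z)\neq0$. They are {\bf conjugate} when
$\xi(z')=\xi'(z)=0$.

\begin{lemma}\label{jets}
Suppose $z\neq z'$. If $d\geq3$, or if the pair is free, then
$\dim(P_y\cap P_{y'})=p-n$. If $d=2$, the pair is not free, and $P_y\cap P_{y'}$
contains a smooth form, then the flags are conjugate and
$\dim(P_y\cap P_{y'})=p-n+1$.
\end{lemma}

\pf Take $z=e_0$ and $z'=e_1$. The differentials $dF(z)$ and $dF(z')$ are given by
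the coefficients of $x_0^{d-1}x_i$ and $x_1^{d-1}x_i$. For $d\geq3$, these
monomials are all distinct. For $d=2$, the only repetition is $x_0x_1$. Thus the
values $dF(z)=\lambda\xi$ and $dF(z')=\mu\xi'$ can be prescribed subject to the
single relation
\begin{equation}\label{rel}
\lambda\,\xi(z')=\mu\,\xi'(z).
\end{equation}
For a smooth form $\lambda\mu\neq0$, so the pair is free or conjugate. The
relation is trivial exactly in the conjugate case. \eop

\noindent
A general pair in $Y\times Y$ is free. Indeed, let
$y_\epsilon=(z_\epsilon,\xi_\epsilon)$ be an arc through $y\in Y^\circ$,
transversal to the level set of $t$. Lemma \ref{leaves} and the identity
$\xi_\epsilon(z_\epsilon)=0$ give
\begin{equation}\label{arc}
\xi(z_\epsilon)=a\epsilon+O(\epsilon^2),\qquad
\xi_\epsilon(z)=-a\epsilon+O(\epsilon^2),\qquad a\neq0.
\end{equation}

\begin{lemma}\label{iso}
Let $X\subset P_n$ be a proper irreducible subvariety, and let $y=(z,\xi)$ be a
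flag with $z\notin X$ and $\xi\notin X^\vee$. The flags of $\Con(X)$ conjugate to
$y$ form a set of dimension at most $n-3$.
\end{lemma}

\pf Let $R$ be a component of this set. To $(z',\xi')\in R$ we attach the surface
$\ell\times\ell^*$, where $\ell$ is the line through $z,z'$, and $\ell^*$ is the
pencil through $\xi,\xi'$. By conjugacy, this surface lies in $\Phi$.

\medskip\noindent
The union $Z$ of these surfaces is parametrized by
$(z'+\alpha z,\ \xi'+\beta\xi)$. On $R$ we have $\xi'(dz')=0$, $\xi(dz')=0$ and
$\xi'(z)=0$. Therefore
$$(\xi'+\beta\xi)(dz'+z\,d\alpha)=0,$$
and $Z$ is isotropic, so $\dim Z\leq n-1$. A general point of one of our surfaces
determines $\ell$ and $\ell^*$. Hence the surfaces depend on at most $n-3$
parameters.

\medskip\noindent
Finally, each surface meets $R$ in a finite set. Indeed, a complete curve in
$\ell\times\ell^*$ meets $\{z\}\times\ell^*$ or $\ell\times\{\xi\}$, and
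$\Con(X)$ meets neither. \eop

\begin{prop}\label{conj}
Suppose the members are not linear. For general $y\in Y$, the flags of $Y$
conjugate to $y$ form a set of dimension at most $n-2$.
\end{prop}

\pf First, a general $y=(z,\xi)$ satisfies $z\notin X_t$ and $\xi\notin X_t^\vee$
for all but finitely many $t$. Otherwise, by closedness, $z$ would lie on all
general members, or $\xi$ on all their duals. Since $y$ is general, this would give
$X_s\subset X_t$, or $X_s^\vee\subset X_t^\vee$, for general $s$ and $t$. By
symmetry and biduality, the members would coincide.

\medskip\noindent
By (\ref{arc}), not all of $Y$ is conjugate to $y$. Suppose that an irreducible
$R\subset Y$ of dimension $n-1$ is. Then $R$ is the image of an irreducible
subvariety of $\cal Y$ of the same dimension. If the latter dominates $\bar C$,
then $R$ meets a general $\Con(X_t)$ in dimension at least $n-2$, contrary to
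Lemma \ref{iso}. Thus $R$ is a component of a fiber of $\cal Y$.

\medskip\noindent
For any such component, let $M\subset V$ and $M'\subset V^*$ be the spans of its
two projections. From $R\subset P(M)\times P(M')$ we get
$$\dim M+\dim M'\geq n+1.$$
The inequality is strict unless $R$ is the whole product. It is therefore strict
for $R=\Con(X_t)$, since $X_t$ is not linear. The flags conjugate to all of $R$ lie
in $P(M'^\perp)\times P(M^\perp)$, which has dimension $2n-\dim M-\dim M'$ or is
empty.

\medskip\noindent
This dimension is at most $n-2$ for the one-parameter family of general fibers,
and at most $n-1$ for the finitely many other components. Altogether these flags
fill a set of dimension at most $n-1$, which a general $y\in Y$ avoids. \eop

\section{Double transitivity}

In this section we study the pairs of solutions.

\medskip\noindent
If $y\in Y^\circ$ and $y'\in\tilde Y$ are distinct points of a fiber of $\pi$, then
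$z\neq z'$. This is because a smooth hypersurface has one tangent hyperplane at
each point, and $y$ has one preimage in $\tilde Y$. Lemma \ref{jets} therefore
applies to every such pair.

\begin{prop}\label{double}
The map $\pi$ is dominant, and its monodromy group is doubly transitive. The points
of a general fiber correspond bijectively to the members tangent to $F$.
\end{prop}

\pf By Lemma \ref{cusp}, a general form in $P_y$ is smooth. By Lemma \ref{local},
$\pi$ is \'etale there, hence dominant. The group is transitive because $I$ is
irreducible.

\medskip\noindent
Consider the triples $(y,y',F)$ with $y\neq y'$ in the fiber over $F$. Let
$\Omega\subset Y^\circ\times Y^\circ$ be the dense open set of free pairs lying on
different members. By Lemma \ref{jets}, the triples over $\Omega$ form an open
subset of a vector bundle, hence an irreducible variety.

\medskip\noindent
The other triples do not dominate $U$. To see this, we may fix a general $y$, and
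show that the pairs $(y',F)$ with $(y,y')\notin\Omega$ depend on fewer than $p$
parameters. Those with $\dim(P_y\cap P_{y'})=p-n$ depend on at most
$$(n-1)+(p-n)=p-1$$
parameters. The others have $d=2$ and $y'$ conjugate to $y$. By Proposition
\ref{conj}, they depend on at most
$$(n-2)+(p-n+1)=p-1$$
parameters.

\medskip\noindent
Thus the ordered pairs of distinct points in a general fiber form at most one
orbit. All of them lie in $\Omega$, which gives the last claim. \eop

\section{A transposition}

In this section we find a fiber of $\pi$ with one double point, and with all other
points simple.

\begin{lemma}\label{notin}
Let $y\in Y^\circ$, and let $y'$ be a flag with $z'\neq z$. If $P_y\cap P_{y'}$
contains a form $F$ which is cuspidal at $y$, then it is not contained in $R_y$.
\end{lemma}

\pf Take $z=e_0$ and $z'=e_1$, and put $q=q_y(F)$. Let $g(x_1,\dots,x_n)$ be a
quadratic form. The form $x_0^{d-2}g$ has zero differential at $z$, and adding it
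to $F$ adds $2g|_{T_y}$ to $q$. It also has zero differential at $z'$ in the
following cases:

\medskip
for $d\geq4$, always;

for $d=3$, when $g$ has no term in $x_1^2$;

for $d=2$, when $g$ does not involve $x_1$.

\medskip\noindent
If $d\geq4$ or $z'\notin T_y$, we can thus change $q$ arbitrarily inside
$P_y\cap P_{y'}$, and we are done. Suppose $z'\in T_y$.

\medskip\noindent
For $d=3$, we can change every entry of $q$ except $q(z',z')$. This is enough to
make $q$ non-degenerate when $k\geq2$. Let $k=1$. If the members are not linear,
add $x_0^2\xi\in P_y\cap P_{y'}$, which changes $q=0$ into $A_y\neq0$. If they are
lines, the cubic $F$ has a triple zero at $z$ on the line through $z,z'$, and a
further zero at $z'$. It then vanishes on this line, and is not cuspidal.

\medskip\noindent
For $d=2$, we can change $q$ arbitrarily outside the row and column of $z'$. This
is enough unless $q(z',\cdot)=0$. In that case $z'$ spans the kernel of $q$, so
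$A_y(z')\neq0$. But $F(z')=0$ gives $q(z',z')=\lambda A_y(z')\neq0$, a
contradiction. \eop

\begin{lemma}\label{distinct}
For a general pair $(y,y')\in Y\times Y$, the sets $R_y\cap P_{y'}$ and
$P_y\cap R_{y'}$ are distinct irreducible hypersurfaces in $P_y\cap P_{y'}$.
\end{lemma}

\pf The pair is free, so $V=\langle z,z'\rangle\oplus E$, where
$E=\ker\xi\cap\ker\xi'$. We identify $T_y/z$ with $T_y\cap E$, and $T_{y'}/z'$ with
$T_{y'}\cap E$. Take $z=e_0$, $z'=e_1$ and $E=\langle e_2,\dots,e_n\rangle$.

\medskip\noindent
Let $d\geq3$. Adding $x_0^{d-2}g(x_2,\dots,x_n)$ changes $q_y$ arbitrarily, and
does not change $q_{y'}$. The same holds with the two flags exchanged. The two
determinants are therefore polynomials in independent sets of variables, which
proves the claim.

\medskip\noindent
Let $d=2$. A form in $P_y\cap P_{y'}$ is given by $\lambda$ and $S=d^2F|_E$, both
arbitrary, while $\mu$ is determined by (\ref{rel}). We have
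$$q_y=(S+\lambda A_y)|_{T_y\cap E},\qquad q_{y'}=(S+\mu A_{y'})|_{T_{y'}\cap E}.$$
Both linear maps are surjective, so both hypersurfaces are irreducible.

\medskip\noindent
Suppose they coincide. The kernel of $q_y$ is the space of translations which
preserve the first hypersurface, and likewise for $q_{y'}$. Hence the two kernels
coincide. Taking $\lambda=0$, we find $T_y\cap E=T_{y'}\cap E$. Taking
$\lambda\neq0$, we find $\lambda A_y=\mu A_{y'}$ on this space. By (\ref{rel}),
\begin{equation}\label{ident}
v\in T_{y'}\quad\mbox{and}\quad\xi'(z)A_y(v)=\xi(z')A_{y'}(v),\qquad
\mbox{for all}\ v\in T_y\cap\ker\xi'.
\end{equation}
This is a closed condition on the free pairs in $Y^\circ\times Y^\circ$. It is
therefore enough to find one free pair which violates it.

\medskip\noindent
Take $y'=y_\epsilon$ as in (\ref{arc}), and $v\in T_y$ with $A_y(v)\neq0$. Put
$$v_\epsilon=v-\frac{\xi_\epsilon(v)}{\xi_\epsilon(z)}\,z\ \in\
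T_y\cap\ker\xi_\epsilon.$$
Since $\xi_\epsilon(v)=O(\epsilon)$, this vector has a limit of the form $v+cz$,
and $A_y(v+cz)=A_y(v)$. If (\ref{ident}) held for all $v_\epsilon$, we could divide
by $\epsilon$ and pass to the limit. This would give $-aA_y(v)=aA_y(v)$, which is
false. \eop

\begin{prop}\label{transp}
The monodromy group of $\pi$ contains a transposition. It is therefore the full
symmetric group.
\end{prop}

\pf Fix a general $y\in Y$. Consider the pairs $(y',F)\in I$ such that $y'\neq y$,
$F$ is cuspidal at $y$, and $\pi$ is not \'etale at $(y',F)$. We bound their
dimension in three cases.

\medskip
(i)\ \ The flag $y'$ is in a dense open subset of $Y^\circ$ where Lemma
\ref{distinct} applies. Then $F\in R_y\cap R_{y'}$ by Lemma \ref{local}, and the
dimension is at most $n+(p-n)-2$.

\medskip
(ii)\ The flag $y'$ is outside this subset, and $\dim(P_y\cap P_{y'})=p-n$. By
Lemma \ref{notin}, the dimension is at most $(n-1)+(p-n)-1$.

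\medskip
(iii)\ We have $d=2$, and $y'$ is conjugate to $y$. By Proposition \ref{conj} and
Lemma \ref{notin}, the dimension is at most $(n-2)+(p-n+1)-1$.

\medskip\noindent
Each bound equals $p-2$, whereas $\dim R_y=p-1$. By Lemmas \ref{cusp} and
\ref{local}, the fiber over a general $F\in R_y$ thus consists of the double point
$y$ and of points where $\pi$ is \'etale.

\medskip\noindent
Since $\pi$ is proper, the preimage of a small ball around $F$ is a disjoint union
of sheets mapped isomorphically, and of one connected manifold mapped with degree
two. This manifold stays connected when an analytic hypersurface is removed. Hence
some loop in the ball exchanges two points of the general fiber and fixes the
others.

\medskip\noindent
A doubly transitive group which contains one transposition contains all of them,
and Proposition \ref{double} concludes the proof. \eop

\section{Points and linear spaces}

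In this section we treat the one-parameter families excluded by the convention of
section 1. We use the following form of the {\em uniform position theorem}
\cite[Ch.~III, \S1]{ACGH}: the points cut on an irreducible projective curve by a
general hypersurface of a given degree have full symmetric monodromy. It follows
from the case of hyperplanes by a Veronese embedding.

\medskip\noindent
This settles the case $k=0$. We are left with a family of $k$-planes, $k\geq1$,
and with $d=2$. Let $\Sigma$ be the closure of the union of the members. It has
dimension $k+1$.

\begin{lemma}\label{scroll}
Either $\Sigma$ is linear, or a general point of $\Sigma$ lies on only one member.
\end{lemma}

\pf Suppose a general point lies on two members. For general $t$, the intersections
$X_t\cap X_s$ with $s\neq t$ then cover a dense subset of $X_t$. They are therefore
hyperplanes in $X_t$, which vary with $s$. By closedness, any two members meet in
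dimension $k-1$.

\medskip\noindent
A set of $k$-planes with this property either has a common $(k-1)$-plane, or lies
in a $(k+1)$-plane. The first possibility has just been excluded. \eop

\begin{prop}\label{linear}
In a one-parameter family of $k$-planes, the members tangent to a general quadric
form a non-empty set with full symmetric monodromy.
\end{prop}

\pf If $\Sigma$ is linear, the members are hyperplanes in $\Sigma$, and form a
curve in the dual space. Tangency to $Q$ means lying on the dual of the quadric
$Q|_\Sigma$. This is a general quadric, and uniform position applies.

\medskip\noindent
Otherwise, we degenerate the quadric, in the classical manner of complete quadrics
\cite{Sch}. Extend the family to $\bar C$, and choose general linear forms
$x_1,\dots,x_k$. Linear dependence of these forms on a given member is a condition
of codimension two. Hence they are independent on every member, and cut on $X_t$ a
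single point $w(t)$. By Lemma \ref{scroll}, the morphism $w:\bar C\to P_n$ is
birational onto its image.

\medskip\noindent
Put $Q_0=x_1^2+\dots+x_k^2$. A quadric is tangent to $X_t$ when its Gram
determinant on $X_t$ vanishes, and this determinant is a section of a fixed line
bundle on $\bar C$. In a local basis, represent $w(t)$ by the maximal minors of
$(x_1,\dots,x_k)|_{X_t}$. The adjugate of $Q_0|_{X_t}$ is then $w\,w^T$, so
$$\sigma_{\epsilon,Q}=\epsilon^{-1}\det\big((Q_0+\epsilon Q)|_{X_t}\big)
=Q(w(t))+O(\epsilon)$$
is a family of sections, polynomial in $(\epsilon,Q)$.

\medskip\noindent
For $\epsilon=0$ and general $Q$, the zeros are simple, and have full symmetric
monodromy by uniform position. The same therefore holds over the open set of all
$(\epsilon,Q)$ for which the zeros are simple. Removing the hypersurface
$\epsilon=0$ from this smooth parameter space does not change the group. What
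remains is the tangency problem for the general quadric $Q_0+\epsilon Q$. \eop

\noindent
With Propositions \ref{double} and \ref{transp}, this proves Theorem \ref{main}
for $N=1$.

\section{Several conditions}

In this section we prove Theorem \ref{bertini}, and deduce Theorem \ref{main}.

\medskip\noindent
{\em Proof of Theorem \ref{bertini}:}\ After shrinking $B$, the smooth points of
the members form a smooth irreducible variety over $B$. The tangent pairs $(b,F)$
are the image of a vector bundle over this variety. Their closure
$J\subset B\times S_d$ is therefore irreducible.

\medskip\noindent
By the case $N=1$, the part of $J$ lying over any curve in $B$ dominates $S_d$.
Hence $J$ is a hypersurface which dominates $S_d$. For general $F$, the fiber $D_F$
has pure dimension $N-1$, and the members tangent to $F$ are dense in it.

\medskip\noindent
Embed $B$ in a projective space, and cut it with $N-1$ general quadrics. By
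Bertini's theorem, we obtain an irreducible curve $C$. For general $C$ and $F$, the
set $C\cap D_F$ consists of the members of $C$ tangent to $F$. Each of its points
lies on only one component of $D_F$, and each component carries at least
$2^{N-1}\geq2$ of them.

\medskip\noindent
Now fix a general $C$, and let $F$ vary. The monodromy of $C\cap D_F$ preserves the
partition defined by the components of $D_F$. By the case $N=1$, it is the full
symmetric group. This group preserves no partition into two or more sets having at
least two elements each. Thus $D_F$ is irreducible. \eop

\noindent
{\em Proof of Theorem \ref{main}:}\ We use induction on $N$, the case $N=1$ being
known. Fix a general $F_1$. By Theorem \ref{bertini}, a dense open subset of
$D_{F_1}$ is a family of dimension $N-1$, whose members are all tangent to $F_1$.

\medskip\noindent
By $(*)$, the solutions of the original problem are the members of this family
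tangent to $F_2,\dots,F_N$. By induction, they form a finite non-empty set, and the
loops in $(F_2,\dots,F_N)$ alone already induce all its permutations. \eop

\section{Consequences and limits}

Corollary \ref{table} follows at once. The lines, smooth conics, smooth quadrics
and twisted cubics in $P_3$, and the smooth circles in $P_2$, form families in our
sense, of dimensions $4$, $8$, $9$, $12$ and $3$.

\medskip\noindent
The same applies to linear spaces and to hypersurfaces of any degree in any $P_n$,
to rational curves of any degree, and to the general members of any component of a
Chow variety, provided these are irreducible.

\begin{cor}
Suppose the family is defined over $\mathbb Q$. For a Zariski dense set of forms
$F_i$ with rational coefficients, the $m$ tangent members are conjugate over
$\mathbb Q$, with full symmetric Galois group. If $m\geq5$, none of them can be
expressed by radicals.
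\end{cor}

\pf The Galois group over the field of rational functions of the coefficients,
with constants in $\mathbb Q$, contains the monodromy group. Apply Hilbert's
irreducibility theorem \cite{Ser}. \eop

\noindent
{\bf Remark:}\ The assumption $d_i\geq2$ cannot be dropped. The conics
$ax_1x_2+bx_0x_2+cx_0x_1=0$ form a family of dimension two. Such a conic is tangent
to the line $(u:v:w)$ when
$$\sqrt{au}\pm\sqrt{bv}\pm\sqrt{cw}=0.$$
The four conics tangent to two lines $(u:v:w)$ and $(u':v':w')$ are thus obtained
from the square roots of $uv'/u'v$ and $uw'/u'w$. Their Galois group has order
four. Problems whose conditions are all linear are not decided by our theorem.

\medskip\noindent
{\bf Remark:}\ It is essential in Proposition \ref{conj} that $Y$ be swept out by
conormal varieties. For odd $n\geq3$, let $\omega$ be a symplectic form on $V$, and
let $Y$ be the set of flags $(z,\omega(z,\cdot))$. This variety also has dimension
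$n$, but the flags conjugate to a given one form a divisor. The $n+1$ flags of $Y$
tangent to a general quadric $Q$ correspond to the roots of the even polynomial
$\det(Q-\lambda\omega)$. They come in pairs, and the monodromy is imprimitive.

\medskip\noindent
{\bf Remark:}\ It is conjectured in \cite{BFS} that the $666841088$ quadrics can
all be real. Our result does not decide this question. It shows that the Galois
group of the problem places no obstacle in its way.

\end{document}
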